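\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\diam}{diam}
\newcommand{\RR}{\mathbb R}
\newcommand{\MM}{\mathbb M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}

\title[Sharp Neumann eigenvalue bounds for simplices]{Sharp Diameter Bounds for the First Nonzero Neumann Eigenvalue of Geodesic Simplices in Space Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the infimum of the first nonzero Neumann eigenvalue over Euclidean simplices of given diameter, in every dimension. It is the eigenvalue of a one-dimensional model, approached when half of the vertices collapse to each end of a segment. We prove the same result in odd dimensions for spherical simplices of diameter at most $\pi/2$ and for hyperbolic simplices in an explicit range of diameters. We also prove it for spherical triangles of every diameter. At spherical diameter $\pi/2$ we obtain the sharp bound and all equality cases in every dimension.
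\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega$ be a bounded convex domain in the simply connected space form $\MM^n_K$ of curvature $K$. The Neumann problem
\[
\Delta u+\mu u=0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega
\]
has eigenvalues $0=\mu_0<\mu_1\le\cdots$, and $\mu_1$ is the minimum of $\int|\nabla u|^2/\int u^2$ over functions of mean zero. We ask how small $\mu_1$ can be when the diameter $D$ is prescribed.

For general convex domains the answer is $\pi^2/D^2$ when $K=0$, by Payne and Weinberger \cite{PW}. Curved versions are in \cite{Kr,BQ,AC}. For Euclidean triangles, Laugesen and Siudeja \cite{LS} found the larger sharp bound $j_{1,1}^2/D^2$. Seto, Wei and Xia \cite{SWX} extended their theorem to geodesic triangles in $\MM^2_K$, assuming $D\le\pi/(2\sqrt K)$ when $K>0$. That proof rests on the topology of planar nodal sets. In higher dimensions, Edelen and Li \cite{EL} proved $\mu_1\ge2(n+1)$ for simplices in $\mathbb S^n$ with non-obtuse dihedral angles. We know of no sharp diameter bound for simplices with $n\ge3$, even for Euclidean tetrahedra.

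To state our results, let $\sn_K$ solve $f''+Kf=0$, $f(0)=0$, $f'(0)=1$, and put $\cs_K=\sn_K'$. For $a,b\ge1$ let $\lambda_K(a,b;D)$ be the first positive eigenvalue of
\begin{equation}\label{model}
-(wu')'=\lambda wu,\quad u'(0)=u'(D)=0,\qquad w(r)=\sn_K^{a-1}(r)\,\sn_K^{b-1}(D-r).
\end{equation}
Throughout the paper $N=n+1$, and
\[
\nu_{n,K}(D)=\lambda_K\bigl(\lceil N/2\rceil,\lfloor N/2\rfloor;D\bigr),\qquad
\tilde\nu_{n,K}(D)=\lambda_K(N/2,N/2;D).
\]
These agree for odd $n$. A \emph{simplex} is the convex hull of $N$ points in general position.

\begin{theorem}\label{main}
Let $S\subset\MM^n_K$, $n\ge2$, be a simplex of diameter $D$. Assume one of the following:
\begin{enumerate}
\item[(i)] $K=0$;
\item[(ii)] $n$ is odd, and either $K>0$, $D\le\pi/(2\sqrt K)$, or $K<0$, $\cosh(\sqrt{-K}D)\le\sqrt{n+1}$;
\item[(iii)] $K>0$ and $D=\pi/(2\sqrt K)$;
\item[(iv)] $n=2$, with no restriction on $K$ or $D$.
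\end{enumerate}
Then
\begin{equation}\label{bound}
\mu_1(S)\ge\nu_{n,K}(D),
\end{equation}
and $\nu_{n,K}(D)$ is the infimum of $\mu_1$ over simplices of diameter $D$.
\begin{enumerate}
\item Outside case \textup{(iii)} the inequality is strict. The infimum is approached when $\lceil N/2\rceil$ vertices tend to one end of a segment of length $D$ and the others tend to the opposite end.
\item In case \textup{(iii)}, $\nu_{n,K}(D)=2(n+1)K$. Equality holds exactly when the vertices split into two nonempty groups such that every edge between the groups has length $D$.
\end{enumerate}
\end{theorem}

For $n=2$ the model is the radial problem of \cite{SWX}. Thus Theorem \ref{main} contains their main theorem and removes its diameter hypothesis. For $n\ge3$ thin cones are no longer the Euclidean extremals. For tetrahedra, numerically, $D^2\nu_{3,0}(D)\approx18.5$, while thin cones give about $20.2$. The restriction $D\le\pi/(2\sqrt K)$ is necessary when $n\ge3$, because \eqref{bound} is false for slightly larger $D$ (Remark \ref{beyond}).

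\begin{corollary}
If all edges of a simplex $S\subset\mathbb S^n$ have length at most $\pi/2$, then $\mu_1(S)\ge2(n+1)$. Equality holds exactly when the vertices split into two nonempty, mutually orthogonal groups.
\end{corollary}

\begin{remark}
This contains the bound of \cite{EL} for simplices. If the dihedral angles are non-obtuse, the Gram matrix of the facet normals has nonpositive off-diagonal entries. Its inverse is then entrywise nonnegative, so no edge exceeds $\pi/2$. The corollary also allows obtuse angles. The other polyhedra treated in \cite{EL} are not considered here.
\end{remark}

We expect \eqref{bound} whenever $\cs_K(D)\ge0$. We do not prove it for even $n\ge4$ with $K\neq0$ outside case (iii), or for large hyperbolic simplices with $n\ge3$. The next theorem gives bounds in those cases too.

\begin{theorem}\label{second}
Let $K\ne0$, and let $S\subset\MM_K^n$ be a simplex of diameter $D$ with $\cs_K(D)\ge0$.
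\begin{enumerate}
\item $\mu_1(S)\ge(n+1)/\sn_K^2(D/2)$.
\item If $n\ge3$ and $0<\cs_K(D)\le\sqrt{n+1}$, then $\mu_1(S)>\tilde\nu_{n,K}(D)$.
\item If $n\ge3$ and $K<0$, then $\mu_1(S)>\tilde\nu_{n,K}(L)\ge\pi^2/L^2$, where $L=D+(\log2)/\sqrt{-K}$.
\end{enumerate}
\end{theorem}

Part (1) is asymptotically sharp as $n\to\infty$. For odd $n$, part (3) is asymptotically sharp as $D\to\infty$. See Remark \ref{asym}.

Our Euclidean proof uses the Wright--Fisher operator, whose spectral theory goes back to Shimakura \cite{Sh}. The use of duality and a Bochner formula to obtain Poincar\'e inequalities on simplices follows Klartag \cite{Kl}. Combining a commutation relation with a positive test function is also a known device; see \cite{BJ}. We add a decomposition over subsets of vertices, which detects the exact constant. The curved proof uses localization \cite{PW,KLS} in logarithmic coordinates, a change of variables familiar from \cite{CFM}. For large triangles we adapt the argument of \cite{SWX} with little change.

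\subsection*{Organization of the paper}
Section \ref{prelim} fixes coordinates and states the localization lemma. Section \ref{flat} treats Euclidean simplices, and Section \ref{curved} proves Theorem \ref{second}. Section \ref{proof} completes the proof of Theorem \ref{main} and discusses the model.

\section{Notation and basic facts}\label{prelim}

By scaling we take $K\in\{0,1,-1\}$. Let $\triangle=\{x\in[0,\infty)^N:\sum x_i=1\}$, with Lebesgue measure $dx$.

\subsection{The geometry of geodesic simplices}
Let $K=\pm1$. We realize $\MM^n_K$ in the quadric $\langle X,X\rangle=1$ of $\RR^N$. The form is Euclidean for $K=1$ and has signature $(+,-,\dots,-)$ for $K=-1$. Let $P_0,\dots,P_n$ be positive multiples of the vertices, with Gram matrix $G$. A vector $x\in(0,\infty)^N$ represents the interior point $(x^TGx)^{-1/2}\sum x_iP_i$ of $S$. The volume element on $\triangle$ and the speed $v$ of a curve $x(\sigma)$ are given by
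\begin{equation}\label{metric}
dV=\mathrm{const}\cdot(x^TGx)^{-N/2}dx,\qquad
Kv^2=\frac{x'^TGx'}{x^TGx}-\frac{(x^TGx')^2}{(x^TGx)^2}.
\end{equation}

For a length $L$ put
\[
\gamma=\cs_K(L),\qquad s=\sn_K(L/2),\qquad \kappa=1-\gamma=2Ks^2.
\]
We use two normalizations of the $P_i$. In both,
\begin{equation}\label{box}
G_{ij}=1-\kappa A_{ij},\qquad 0\le A_{ij}\le1,\qquad A_{ij}>0\ \text{ for }i\ne j.
\end{equation}
\begin{enumerate}
\item[(N1)] $L=D$, and the $P_i$ are the vertices themselves.
\item[(N2)] $K=-1$, and $S$ lies in the closed ball of radius $L/2$ about $(1,0)$. We take $P_i=(\cosh\frac L2,\ \omega_i\sinh\frac L2)$ with $\omega_i\in\RR^n$, $|\omega_i|\le1$. Then $A_{ij}=(1-\omega_i\cdot\omega_j)/2$.
\end{enumerate}

\subsection{The one-dimensional model}
By Sturm--Liouville theory, the first nonconstant eigenfunction $u$ of \eqref{model} is smooth on $[0,D]$. We choose its sign so that $u'>0$ on $(0,D)$. The zeros of $u'$ at the endpoints are simple. For $a+b=N$ and $\gamma=\cs_K(D)$, set
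\[
e^\tau=\frac{\sn_K(r)}{\sn_K(D-r)},\qquad \phi_0(\tau)=\tfrac12\log(2\cosh\tau+2\gamma).
\]
The addition formulas give
\begin{equation}\label{subst}
\frac{dr}{d\tau}=\frac{\sn_K(r)\sn_K(D-r)}{\sn_K(D)}=\sn_K(D)e^{-2\phi_0},\qquad
w\,dr=\mathrm{const}\cdot e^{(a-b)\tau/2-N\phi_0}d\tau.
\end{equation}

\subsection{Localization}
Let $K=\pm1$. A \emph{needle} is a curve $x_i(\sigma)=x_i(0)e^{c_i\sigma}$, $0\le\sigma\le1$, with $x_i(0)>0$ and the $c_i$ not all equal, together with a potential
\[
U=N\phi+U_1,\qquad \phi=\tfrac12\log(x^TGx),\qquad U_1=-\sigma\sum_ic_i-(n-1)\log\ell.
\]
Here $\ell$ is affine and positive on $(0,1)$. In particular $U_1''\ge0$.

\begin{lemma}\label{local}
Let $\lambda>0$. Suppose that on every needle there is a function $m=m_1U'+m_2$, with $m_1,m_2$ Lipschitz, such that
\[
\cQ:=m'-m(m-U')-\lambda v^2\ge0\quad\text{a.e.}
\]
Then $\mu_1(S)\ge\lambda$. The inequality is strict if $\cQ$ is bounded below by a quadratic form in $c$ that depends only on the point of $S$, does so continuously, and is positive definite modulo constant vectors.
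\end{lemma}

\begin{proof}
We have $m'-m(m-U')\ge\Lambda v^2$ for a continuous function $\Lambda\ge\lambda$ on the interior of $S$. Under the last hypothesis we can take $\Lambda>\lambda$. It suffices to prove
\[
\int_Sf^2\le\int_S|\nabla f|^2/\Lambda
\]
for smooth $f$ of mean zero, since by density this then applies to an eigenfunction.

Use the coordinates $\log(x_i/x_0)$, $1\le i\le n$, in which the volume density is proportional to $x_0\cdots x_n(x^TGx)^{-N/2}$. If the inequality fails, it fails on a large coordinate ball after subtracting the mean of $f$ over that ball. We now apply \cite[Corollary 2.4]{KLS}: if $g_1,g_2$ are bounded and continuous on a bounded open convex subset of $\RR^n$, with $\int g_1>0$ and $\int g_2=0$, then the same two relations hold on some segment in that set, with a weight $\ell^{n-1}$. This gives a needle with
\[
\int fe^{-U}=0,\qquad \int f^2e^{-U}>\int\frac{|\nabla f|^2}{\Lambda}e^{-U}\ge\int\frac{f'^2}{\Lambda v^2}e^{-U}.
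\]
The first two relations rule out a segment reduced to a point.

Put $F(\sigma)=\int_0^\sigma fe^{-U}$, which vanishes at both ends. Expanding $\int(F'+mF)^2e^U\ge0$ and integrating by parts gives
\[
\int f^2e^{-U}=\int F'^2e^U\ge\int\Lambda v^2F^2e^U.
\]
At an end where $\ell$ vanishes, the boundary term $mF^2e^U$ is $O(\ell^n)$, so it contributes nothing. Now the Cauchy--Schwarz inequality applied to $\int f^2e^{-U}=-\int Ff'$ gives a contradiction.
\end{proof}

\section{A sharp lower bound for Euclidean simplices}\label{flat}

In this section $K=0$, $N\ge4$, $D=1$ and $\nu=\nu_{n,0}(1)$.

\subsection{A Hardy inequality for the model}

\begin{lemma}\label{hardy}
Let $a,b\ge0$ be integers with $a+b=N$, and let $d\mathfrak m=(1+y)^a(1-y)^bdy$. For smooth $\zeta$ on $[-1,1]$,
\[
\int\bigl[(1-y^2)\zeta'^2+N\zeta^2\bigr]d\mathfrak m\ge\int\Bigl[\frac\nu4(1-y^2)+\varepsilon\Bigr]\zeta^2d\mathfrak m,
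\]
where $\varepsilon=0$ if $|a-b|\le1$, and $\varepsilon=\varepsilon(N)>0$ otherwise.
\end{lemma}

\begin{proof}
Put $d=a-b$ and $M=N+2$. For smooth $\vartheta$, expanding $\int(1-y^2)(\zeta'-\vartheta\zeta)^2d\mathfrak m\ge0$ shows that the left side is at least $\int V_\vartheta\zeta^2d\mathfrak m$, where
\[
V_\vartheta=N-(1-y^2)(\vartheta'+\vartheta^2)-(d-My)\vartheta.
\]

Let $|d|\le1$, and write the model eigenfunction $u$ in the variable $y=2r-1$. The function $\psi=u'/(1-y^2)$ is smooth and positive on $[-1,1]$, and $(1-y^2)\psi'+(d-Ny)\psi=-\nu u/4$. Differentiating this equation gives $V_{\psi'/\psi}=\frac\nu4(1-y^2)$, which proves this case. Taking $\zeta=1$, we also obtain
\[
\frac\nu4\le\frac{N(N+2)(N+3)}{4(a+1)(b+1)}\le\rho M,\qquad\rho:=\frac N{N+1}.
\]

Let $|d|\ge2$. Take $\theta=(N+\frac12)/(N+3)$ and $\vartheta=-\rho\theta(y+d/M)$. Then
\[
V_\vartheta-\rho M(1-y^2)=C_2y^2+C_0-(1-y^2)\vartheta^2,
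\]
where
\[
C_2=\frac{3\rho}2,\qquad C_0=\frac{\rho}{N+3}\Bigl(\frac{N+\frac12}{M}d^2-\frac52\Bigr)\ge\frac{\rho d^2}{8(N+3)}.
\]
Put $t=1/(N+3)\le1/7$, so that $\rho\le1-t$ and $\theta^2\le1-4t$. By Cauchy--Schwarz,
\[
\frac{\vartheta^2}{C_2y^2+C_0}\le\rho\theta^2\Bigl(\frac23+\frac{8t}{(1-t)^2}\Bigr)\le\frac23(1-4t)(1+13t)\le\frac{289}{312}.
\]
Hence $V_\vartheta\ge\frac\nu4(1-y^2)+\frac{23}{312}C_0$.
\end{proof}

\subsection{Decomposition along edges}
For an edge $e=\{i<j\}$ put $x_e=x_ix_j$ and $\partial_e=\partial_i-\partial_j$. On $\triangle$ define the Wright--Fisher operator and its energy density by
\[
\mathcal L=\sum_e\partial_e(x_e\partial_e),\qquad\Gamma(\zeta)=\sum_ex_e(\partial_e\zeta)^2.
\]
Each field $x_e\partial_e$ is tangent to every face, so integration by parts gives no boundary terms. The operator $\mathcal L$ is symmetric, does not raise degrees, and annihilates only constants. Hence every polynomial of mean zero equals $\mathcal Lp$ for some polynomial $p$.

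With $\mathsf E=\sum x_i\partial_i$, we have $\mathcal L=\sum(x_i\partial_i^2+\partial_i)-\mathsf E^2-(N-1)\mathsf E$ on $\triangle$. Since $\partial_e\mathsf E=(\mathsf E+1)\partial_e$,
\[
\partial_e\mathcal L=(\mathcal L_e-N)\partial_e,\qquad
\mathcal L_e:=\mathcal L+\partial_i+\partial_j-2\mathsf E=\frac1{x_e}\sum_{e'}\partial_{e'}(x_ex_{e'}\partial_{e'}).
\]
Integrating by parts twice yields
\begin{equation}\label{bochner}
\int(\mathcal Lp)^2dx=\sum_e\mathcal E_e(\partial_ep),\qquad\mathcal E_e(\zeta):=\int\bigl[\Gamma(\zeta)+N\zeta^2\bigr]x_e\,dx.
\end{equation}

\begin{lemma}\label{cut}
Let $I$ be a set of vertices and $x_I=\sum_{i\in I}x_i$. For every edge $e$ and every smooth $\zeta$,
\[
\mathcal E_e(\zeta)\ge\int\bigl[\nu x_I(1-x_I)+\varepsilon_{e,I}\bigr]\zeta^2x_e\,dx,
\]
with a constant $\varepsilon_{e,I}\ge0$. The constant is positive if $I$ is empty or consists of one endpoint of $e$.
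\end{lemma}

\begin{proof}
If $I$ or its complement is empty, take $\varepsilon_{e,I}=N$. Otherwise put $t=x_I$, and write $x_i=t\xi_i$ for $i\in I$ and $x_j=(1-t)\eta_j$ for $j\notin I$. The measure $x_e\,dx$ is the product of a measure in $(\xi,\eta)$ and $t^a(1-t)^bdt$, where $a=|I|+|e\cap I|-1\ge0$ and $b=N-a\ge0$. Since $\partial_t=\sum\xi_i\eta_j(\partial_i-\partial_j)$, Jensen's inequality gives $\Gamma(\zeta)\ge t(1-t)(\partial_t\zeta)^2$. Apply Lemma \ref{hardy} with $y=2t-1$, for fixed $(\xi,\eta)$. If $I$ is one endpoint of $e$, then $b-a=N-2\ge2$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proposition}\label{euclid}
A simplex $S\subset\RR^n$, $n\ge3$, of diameter $1$ satisfies $\mu_1(S)>\nu$.
\end{proposition}

\begin{proof}
Let $P_i$ be the vertices, put $P_e=P_i-P_j$, and identify $x\in\triangle$ with $\sum x_iP_i$. For a polynomial $p$ let $Y=\sum_ex_e(\partial_ep)P_e$. Then
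\begin{equation}\label{dual}
\int f\,\mathcal Lp\,dx=-\int\nabla f\cdot Y\,dx\qquad\text{for }f\in H^1(S).
\end{equation}
Expanding the square and using $2|\partial_ep\,\partial_{e'}p|\le(\partial_ep)^2+(\partial_{e'}p)^2$, we get
\[
|Y|^2\le\sum_ex_e(\partial_ep)^2T_e,\qquad T_e:=\sum_{e'}x_{e'}|P_e\cdot P_{e'}|.
\]

Fix $e=\{i<j\}$, and put $t_k=P_e\cdot P_k$ and $t_*=\min_kt_k$. All $t_k$ lie in $[t_*,t_*+|P_e|]$, because the diameter is $1$. With $I(t)=\{k:t_k>t\}$,
\[
T_e=\sum_{k<l}x_kx_l|t_k-t_l|=\int_{t_*}^{t_*+1}x_{I(t)}(1-x_{I(t)})\,dt.
\]
If $|P_e|<1$, then $I(t)$ is empty on a subinterval. If $|P_e|=1$, then for $k\ne i$
\[
2(t_i-t_k)=1+|P_i-P_k|^2-|P_j-P_k|^2>0,
\]
so $I(t)=\{i\}$ on a subinterval. Integrate Lemma \ref{cut} in $t$ and use $T_e\le1$. In either case there is $\varepsilon>0$ with $\mathcal E_e(\zeta)\ge(\nu+\varepsilon)\int T_e\zeta^2x_e\,dx$ for all $\zeta$.

Taking the least $\varepsilon$ over the edges, we deduce from \eqref{bochner} that $(\nu+\varepsilon)\int|Y|^2\le\int(\mathcal Lp)^2$. If $f$ has mean zero, let $\mathcal Lp\to f$ in $L^2$. Then \eqref{dual} gives $(\nu+\varepsilon)\int f^2\le\int|\nabla f|^2$.
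\end{proof}

\section{Lower bounds for spherical and hyperbolic simplices}\label{curved}

Let $K=\pm1$, with normalization (N1) or (N2) and $\gamma\ge0$.

\subsection{Identities along a needle}
Primes denote derivatives in $\sigma$. Put $p_i=x_i/\sum x_j$ and $\beta_i=c_i-\sum p_jc_j$, and define
\begin{gather*}
B=\sum p_i\beta_i^2,\qquad Z=\tfrac12\sum A_{ij}p_ip_j,\qquad W=-\tfrac12\sum A_{ij}p_ip_j\beta_i\beta_j,\\
q=p^TGp=1-2\kappa Z,\qquad\chi=\log(\tfrac12x^TAx),\qquad\xi=\chi'-2\phi'=\Bigl(\log\frac Zq\Bigr)'=\frac{Z'}{Zq}.
\end{gather*}
The following three quantities vanish on the collapsed model simplex:
\[
S_1=ZB-W,\qquad S_2=\chi'',\qquad S_3=\tfrac12\sum(1-A_{ij})p_ip_j(c_i-c_j)^2.
\]

\begin{lemma}\label{ident}
We have $S_2>0$, $S_3\ge0$ and $S_1\ge-S_3/2$. Under \textup{(N2)}, also $S_1\ge0$ and $Z\le1/4$. Moreover,
\begin{align}
B-4W&=S_3+ZS_2+Z'^2/Z,\label{i1}\\
v^2/s^2&=4W/q-2\kappa Z'^2/q^2,\label{i2}\\
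\phi''&=v^2/s^2+(S_3+\gamma ZS_2)/q+\gamma Z\xi^2.\label{i3}
\end{align}
\end{lemma}

\begin{proof}
We have $p_i'=p_i\beta_i$ and $\beta_i'=-B$. Therefore
\[
Z'=\tfrac12\sum A_{ij}p_ip_j(\beta_i+\beta_j),\qquad
Z''+2ZB=\tfrac12\sum A_{ij}p_ip_j(\beta_i+\beta_j)^2=B-S_3-4W.
\]
The number $S_2$ is the variance of $c_i+c_j$ for the probability weights $A_{ij}p_ip_j/(2Z)$, which gives \eqref{i1}. It is positive because $N\ge3$ and $A_{ij}>0$ for $i\ne j$. Identity \eqref{i2} is \eqref{metric} for the curve $p$. Finally,
\[
\phi''=B+\tfrac12(\log q)''=\frac{\gamma B+\kappa S_3+4\kappa W}q-\frac{2\kappa^2Z'^2}{q^2}.
\]
Subtracting \eqref{i2} and inserting \eqref{i1} gives \eqref{i3}.

Clearly $S_3\ge0$. To bound $S_1$, scale $c$ so that $B=1$. The numbers
\[
\Psi_{ij}=\frac{(1+\beta_i\beta_j)^2}2\Bigl(\frac1{1+\beta_i^2}+\frac1{1+\beta_j^2}\Bigr)\ge0
\]
satisfy $\sum p_ip_j\Psi_{ij}=1$. The identity $(1+\beta_i\beta_j)^2=(1+\beta_i^2)(1+\beta_j^2)-(\beta_i-\beta_j)^2$ gives $1+\beta_i\beta_j\le\Psi_{ij}+\frac12(\beta_i-\beta_j)^2$. By \eqref{box},
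\[
2S_1=1-\sum(1-A_{ij})p_ip_j(1+\beta_i\beta_j)\ge-S_3.
\]
Under (N2), put $\bar\omega=\sum p_i\omega_i$. Then $4Z=1-|\bar\omega|^2$, and $4W=|\sum p_i\beta_i(\omega_i-\bar\omega)|^2\le4ZB$.
\end{proof}

\subsection{The symmetric Neumann model}
Assume now that $N\ge4$ and $\gamma>0$. Consider \eqref{model} with $a=b=N/2$ and length $L$, and put $\lambda=\tilde\nu_{n,K}(L)$ and $\alpha=s^2\lambda$. Dots denote derivatives in $\tau$. Set
\[
y=\tanh\frac\tau2,\quad z=1-y^2,\quad Q=1-\frac{\kappa z}2,\quad Q_0=\frac{1+\gamma}2,\quad\Theta=\frac{Q_0z^2}{4Q^2}.
\]
Then $\dot z=-yz$, and
\begin{equation}\label{phi0}
e^{2\phi_0}=\frac{4Q}z,\qquad\dot\phi_0=\frac y{2Q},\qquad\ddot\phi_0=\Theta+\gamma z\dot\phi_0^2,\qquad\dot r^2=s^2\Theta.
\end{equation}
Let $F=w\,du/dr$ and $m_0=-\dot F/F$. By \eqref{subst}, $\ddot F+N\dot\phi_0\dot F+\alpha\Theta F=0$. Thus
\begin{equation}\label{riccati}
\dot m_0=\alpha\Theta+m_0(m_0-N\dot\phi_0).
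\end{equation}
The function $m_0$ is odd. It tends to $N/2$ as $\tau\to\infty$, because $F$ vanishes to order $N/2$ at $r=L$. We can therefore write
\[
m_0=(N+h)\dot\phi_0,
\]
with $h$ even and analytic in $\tau$, hence smooth in $z\in(0,1]$. By \eqref{riccati}, its value at $z=1$ is $h_1:=\alpha-N$.

\begin{lemma}\label{barrier}
Put $\bar h=N\gamma/(N+\frac32)$. Then $0<h_1<\bar h$ and
\[
h_1z^2\le h\le\min\{h_1,\bar hz\}.
\]
If $\gamma>1$, then also $h\ge h_1z$.
\end{lemma}

\begin{proof}
Let $H(z)$ be a polynomial with $N+H(0)>0$. Put $m_H=(N+H)\dot\phi_0$ and $\cR=\dot m_H-\alpha\Theta-m_H(m_H-N\dot\phi_0)$. By \eqref{phi0},
\[
4Q^2\cR=Q_0z^2(H-h_1)+y^2\bigl[(N+H)(\gamma z-H)-2QzH_z\bigr].
\]
The factor $\mathcal I=\exp\bigl(-\int_0^\tau(m_H+m_0-N\dot\phi_0)\bigr)$ decays exponentially, and $\mathcal I(m_H-m_0)$ has derivative $\mathcal I\cR$. Hence $\int_0^\infty\mathcal I\cR=0$. It follows that $h\le H$ if $\cR$ has the sign of a decreasing function of $\tau>0$. Likewise $h\ge H$ if it has the sign of an increasing one. Recall that $z$ decreases in $\tau$.

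For $H=h_1$ we get $4Q^2\cR=\alpha y^2(\gamma z-h_1)$. So $h_1>0$ and $h\le h_1$.

For $H=\delta z$ with $\delta$ constant, we get
\[
\frac{4Q^2\cR}{y^2z}=\frac{Q_0z(\delta-h_1)}{y^2}+N\gamma-(N+2)\delta+\delta z\Bigl(\frac\kappa2-\delta\Bigr).
\]
When $\delta=\bar h$, the right side divided by $z$ is
\[
\frac{Q_0(\bar h-h_1)}{y^2}-\bar h\Bigl(\frac1{2z}-\frac\kappa2+\bar h\Bigr).
\]
The last bracket is positive, so $h_1<\bar h$. The expression is then decreasing, and $h\le\bar hz$. When $\delta=h_1$ and $\kappa<0$, the right side is increasing, and $h\ge h_1z$.

For $H=h_1z^2$ we get
\[
\frac{4Q^2\cR}{y^2z}=N\gamma-h_1z\Bigl(N+4+Q_0-\frac{3\kappa}2z+h_1z^2\Bigr).
\]
This is increasing in $\tau$, since $\kappa<1$. So $h\ge h_1z^2$.
\end{proof}

A needle need not be centered like the model. To absorb the resulting drift, define
\[
\Pi=\exp\Bigl(-\int_0^\tau(N+2h)\dot\phi_0\Bigr),\qquad k=\frac1\Pi\int_\tau^\infty h\dot\phi_0\Pi.
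\]
Then $k$ is even and analytic, hence smooth in $z\in(0,1]$, and
\begin{equation}\label{kode}
\dot k=\bigl((N+2h)k-h\bigr)\dot\phi_0.
\end{equation}

\begin{lemma}\label{kbound}
We have $0<k\le\bar hz/(N+2\bar hz)$. If $\gamma\le\sqrt N$, the value of $k$ at $z=1$ is
\[
\frac{h_1}{N+2h_1+2\varpi}\qquad\text{for some }\varpi\in[0,\sqrt N].
\]
\end{lemma}

\begin{proof}
For $\tau\ge0$, $k$ is the average of $h/(N+2h)$ over $(\tau,\infty)$ with respect to $-d\Pi$. By Lemma \ref{barrier}, this gives the first claim and $\varpi\ge0$.

Put $t=zQ_0/Q=e^{2\phi_0(0)-2\phi_0}\in(0,1]$. If $\gamma<1$, then $z\ge t$. If $\gamma>1$, then $1/z=1+Q_0(1/t-1)\le t^{-Q_0}$ by Bernoulli's inequality. Since $\max\{2,Q_0\}\le\sqrt N$, Lemma \ref{barrier} gives $h\ge h_1t^{\sqrt N}$ in both cases. It also gives $\Pi\ge t^{N/2+h_1}$. Therefore
\[
k|_{z=1}\ge\int_0^1h_1t^{\sqrt N+N/2+h_1}\frac{dt}{2t}=\frac{h_1}{N+2h_1+2\sqrt N}.\qedhere
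\]
\end{proof}

\subsection{Comparison with the model}

\begin{proposition}\label{compare}
Let $N\ge4$. Assume either \textup{(N1)} with $0<\gamma\le\sqrt N$, or \textup{(N2)}. Then $\mu_1(S)>\tilde\nu_{n,K}(L)$.
\end{proposition}

\begin{proof}
On a needle, evaluate $h$ and $k$ at $z=\min\{4Z,1\}$, and set
\[
E=h+Nk,\qquad m=(1-k)U'-\tfrac12E\xi.
\]
This has the form required in Lemma \ref{local}. It suffices to prove $\cQ\ge\varepsilon ZS_2$ a.e., with $\varepsilon>0$ independent of the needle. Since $Z$ is analytic, it equals $1/4$ identically or at finitely many points. Under (N2) it equals $1/4$ only at the center of the ball, so only Case 1 occurs.

\medskip\noindent\emph{Case 1: $Z<1/4$.}
Define $\tau(\sigma)>0$ by $z=4Z$. Then
\[
q=Q,\qquad\phi=\tfrac12\chi+\phi_0(\tau),\qquad\xi=-2\dot\phi_0\tau',\qquad Z'=-yZ\tau'.
\]
Put $\eta=U'-N\dot\phi_0\tau'=\frac N2\chi'+U_1'$. Then $\eta'\ge\frac N2S_2$ and $m=m_0\tau'+(1-k)\eta$. In $\cQ$ the terms in $\tau'\eta$ cancel, by \eqref{kode}. Using \eqref{riccati}, we are left with
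\[
\cQ=-\alpha\Xi+(N+h)\dot\phi_0\tau''+(1-k)\eta'+k(1-k)\eta^2,\qquad\Xi:=v^2/s^2-\Theta\tau'^2.
\]
By \eqref{i3} and \eqref{phi0},
\[
\dot\phi_0\tau''=\phi''-\ddot\phi_0\tau'^2-\tfrac12S_2=\Xi+(S_3+\gamma ZS_2)/q-\tfrac12S_2.
\]
By \eqref{i2} and then \eqref{i1},
\[
qy^2\Xi=4(y^2W-Z'^2)=zS_3+zZS_2-4S_1.
\]
Put $j=(h_1-h)/y^2$. Combining these formulas and dropping the term in $\eta^2$ gives
\begin{equation}\label{key}
q\cQ\ge4jS_1+(N+h-jz)S_3+CZS_2,
\end{equation}
where
\[
C=N\gamma-\frac{(2-z)h}z-jz-\frac{2NQk}z.
\]
We estimate the coefficients with Lemmas \ref{barrier} and \ref{kbound}.

Suppose $\gamma<1$. Then $0\le j\le(1+z)h_1$ and $Q\le1$. Since $S_1\ge-S_3/2$, the first two terms on the right of \eqref{key} sum to at least
\[
\bigl(N-(2+3z)h_1\bigr)S_3\ge(N-5\bar h)S_3\ge0.
\]
Also $C\ge N\gamma-(2+z^2)\bar h-2\bar h\ge(N-\frac72)\bar h>0$.

Suppose $\gamma>1$. Then $0\le j\le h_1$ and $h\ge jz$. Under (N2) the first two terms are nonnegative. Under (N1) they sum to at least $(N-2h_1)S_3$, which is nonnegative because $2\gamma\le N+\frac32$. Next, a fractional linear function of $z$ is monotone, so
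\[
\frac{2NQk}z\le\frac{N\bar h(2+(\gamma-1)z)}{N+2\bar hz}\le\max\Bigl\{2\bar h,\frac{N\gamma(1+\gamma)}{N+\frac32+2\gamma}\Bigr\}\le\frac{N\gamma}2.
\]
Hence $C\ge\frac12N\gamma-2\bar h>0$. As $q\le\max\{1,\gamma\}$, Case 1 is complete.

\medskip\noindent\emph{Case 2: $Z\ge1/4$ on an interval.}
Here (N1) holds, $k$ and $E$ are constant, and $(1-k)N+E=\alpha$. Thus $m'\ge\alpha\phi''-\frac12ES_2$. Maximizing over the value of $U'$ gives $m(m-U')\le E^2\xi^2/(16k(1-k))$. By \eqref{i3},
\[
\cQ\ge\Bigl(\frac{\alpha\gamma Z}q-\frac E2\Bigr)S_2+\Bigl(\frac{\alpha\gamma}4-\frac{E^2}{16k(1-k)}\Bigr)\xi^2.
\]
We have $E\le2h_1$. Since $Z/q$ increases with $Z$, we also have $Z/q\ge1/(2+2\gamma)$. The first coefficient is therefore at least $(N\gamma-(2+\gamma)h_1)/(2+2\gamma)$, which is positive because $2+\gamma\le N+\frac32$.

Substituting the value of $k$ from Lemma \ref{kbound} shows that the second coefficient is nonnegative exactly when
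\[
\frac{h_1}\gamma\le1-\Bigl(\frac{\varpi}{\alpha+\varpi}\Bigr)^2.
\]
The left side is less than $N/(N+\frac32)\le1-1/N$. The right side is at least $1-1/N$, since $\alpha>N$ and $\varpi\le\sqrt N$. As $Z\le1/2$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{second}}
For (1), use (N1) with $m=U'$ and $\lambda=N/s^2$. Identity \eqref{i3} gives
\begin{equation}\label{simple}
\cQ\ge NS_3/q\ge0,
\end{equation}
and Lemma \ref{local} applies. Part (2) is Proposition \ref{compare} under (N1).

For (3), the hyperbolic Jung theorem \cite{De} places $S$ in a ball of radius $R$ with $\sinh R\le\sqrt{2n/(n+1)}\sinh(D/2)$. Hence $2R\le D+\log2=L$, and Proposition \ref{compare} applies under (N2). Finally, $\sqrt w\,u'$ is a Dirichlet eigenfunction on $(0,L)$ of $-d^2/dr^2+\frac14(w'/w)^2-\frac12(\log w)''$, with eigenvalue $\tilde\nu_{n,K}(L)$. The potential is nonnegative, so $\tilde\nu_{n,K}(L)\ge\pi^2/L^2$. \qed

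\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{The lower bound and rigidity}
For $n\ge3$, case (i) is Proposition \ref{euclid}. Case (ii) with $\cs_K(D)>0$ is Theorem \ref{second}(2).

\subsubsection{Diameter $\pi/2$}
Let $K=1$ and $D=\pi/2$. For $a+b=N$, the increasing function $\sin^2r-a/N$ solves \eqref{model} with $\lambda=2N$. So $\nu_{n,1}(\pi/2)=2N$, and \eqref{bound} is Theorem \ref{second}(1).

Here $S_3=\frac12\sum G_{ij}p_ip_j(c_i-c_j)^2$. Join two vertices when $G_{ij}>0$. If this graph is connected, then $S_3>0$ for nonconstant $c$. By \eqref{simple} and Lemma \ref{local}, $\mu_1>2N$.

If the graph is disconnected, the vertices split into two groups spanning orthogonal subspaces, of dimensions $a$ and $b$. Write $X=X_1+X_2$ accordingly. The quadratic polynomial $b|X_1|^2-a|X_2|^2$ is harmonic. Each facet normal lies in one of the two subspaces, so the polynomial is invariant under reflection in each facet. It is therefore a Neumann eigenfunction with eigenvalue $2N$.

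This proves case (iii). The corollary follows, since edges of length at most $\pi/2$ force $D\le\pi/2$, and Theorem \ref{second}(1) gives $\mu_1>2N$ when $D<\pi/2$.

\subsubsection{Triangles}
By \cite[Theorem 1.1]{SWX}, the strict bound holds for triangles when $K\le0$, and when $K=1$ and $D<\pi/2$. It remains to treat $K=1$ and $\pi/2<D<\pi$, for which we follow their argument. Put $\lambda=\nu_{2,1}(D)$, and suppose that a first eigenfunction $u$ has eigenvalue $\mu\le\lambda$.

Let $J_\mu$ be the regular solution of $(\sin r\,J')'+\mu\sin r\,J=0$ with $J(0)=1$. Put $F_\mu=-\sin r\,J_\mu'$. Then $F_\lambda>0$ on $(0,D)$, and $F_\mu>0$ near $0$. The Wronskian $(F_\mu'F_\lambda-F_\lambda'F_\mu)/\sin r$ vanishes at $0$ and has derivative $(\lambda-\mu)F_\mu F_\lambda/\sin r$. It would be negative at a first zero of $F_\mu$ in $(0,D)$, which is impossible. Hence $J_\mu'<0$ on $(0,D)$.

Let $r$ be the distance from a vertex, and put $V=J_\mu(r)$. Then $\Delta V+\mu V=0$, and $\partial_\nu V=0$ on the two adjacent sides. On the interior of the opposite side $e$ we have $\partial_\nu r>0$ and $r\le D$. Along $e$, the function $\cos r$ solves $f''+f=0$. Since $\cos D\ne0$, it equals $\cos D$ at only finitely many points. So $\partial_\nu V<0$ a.e.\ on $e$. Green's identity gives $\int_eu\,\partial_\nu V=0$, and $u\not\equiv0$ on $e$ by unique continuation. Thus $u$ takes both signs on each open side.

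Consequently there are four boundary points at which $u$ has the signs $+,-,+,-$ in cyclic order. By Courant's theorem, $\{u>0\}$ and $\{u<0\}$ are connected. A positive path joining the two positive points must cross a negative path joining the two negative points. This contradiction proves $\mu_1>\lambda$.

\subsection{Sharpness}
Let $a,b\ge1$ be integers with $a+b=N$, and let $D>0$, with $D<\pi$ if $K=1$. We show that
\begin{equation}\label{upper}
\inf_{\diam S=D}\mu_1(S)\le\lambda_K(a,b;D).
\end{equation}

Take the endpoints $O,O'$ of a segment as two vertices. Obtain the other $n-1$ vertices by displacing $b-1$ copies of $O$ and $a-1$ copies of $O'$ a distance $\epsilon$ in mutually orthogonal normal directions. The resulting simplex has diameter within $O(\epsilon)$ of $d(O,O')$. By continuity we can choose $d(O,O')=D+O(\epsilon)$ so that the diameter is exactly $D$.

Pull the normalized volume and the function $r=d(O,\cdot)$ back to $\triangle$. Both converge uniformly as $\epsilon\to0$. Let $t$ be the sum of the coordinates of the $a$ vertices near $O'$, and let $\gamma=\cs_K(D)$. In the limit, $\sn_K(r)/\sn_K(D-r)=t/(1-t)$. By \eqref{metric}, or directly if $K=0$, the limiting law of $t$ is proportional to
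\[
t^{a-1}(1-t)^{b-1}\bigl(t^2+(1-t)^2+2\gamma t(1-t)\bigr)^{-N/2}dt.
\]
With $e^\tau=t/(1-t)$, this equals $e^{(a-b)\tau/2-N\phi_0}d\tau$, a multiple of $w\,dr$ by \eqref{subst}.

Extend the model eigenfunction $u$ smoothly past $D$. The Rayleigh quotient of $u(r)$ minus its mean then tends to $\lambda_K(a,b;D)$. This proves \eqref{upper}. Taking $a=\lceil N/2\rceil$ completes the proof of Theorem \ref{main}. \qed

\subsection{Properties of the model}

\begin{remark}[Beyond diameter $\pi/2$]\label{beyond}
Let $K=1$ and $a+b=N$, and put $P=\sin r\sin(D-r)$. Then $P''+(Pw'/w)'=-N(2P+\cos D)$. Differentiate $u''+(w'/w)u'+\lambda u=0$ and integrate against $Pw$. This gives
\[
\bigl(\lambda_1(a,b;D)-2N\bigr)\int_0^DPu'w\,dr=N\cos D\int_0^Du'w\,dr.
\]
As $D\to\pi/2$, the normalized $u'$ tends to $\sin r\cos r$. Evaluating the Beta integrals yields
\[
\lambda_1(a,b;D)=2N+\bigl(C_Ng(a)g(b)+o(1)\bigr)\cos D,\qquad g(a)=\int_0^{\pi/2}\sin^ar\,dr,
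\]
with $C_N>0$. The function $g$ is strictly log-convex. So for $n\ge3$ and $D$ slightly above $\pi/2$ we have $\lambda_1(n,1;D)<\nu_{n,1}(D)$. By \eqref{upper}, the bound \eqref{bound} then fails.
\end{remark}

\begin{remark}[Asymptotics]\label{asym}
Fix $K$ and $D$ and let $n\to\infty$. By Laplace's method, the variance of $r$ for the weight defining $\nu_{n,K}(D)$ is $(1+o(1))\sn_K^2(D/2)/N$. Testing with $r$ and using \eqref{upper} shows that Theorem \ref{second}(1) is sharp up to a factor $1+o(1)$.

Now fix an odd $n$, let $K=-1$, and let $D\to\infty$. The weight is proportional to $[(1-e^{-2r})(1-e^{-2(D-r)})]^{(n-1)/2}$. Testing with $\cos(\pi r/D)$, and using \eqref{upper} and Theorem \ref{second}(3), we obtain
\[
\inf_{\diam S=D}\mu_1(S)=(1+o(1))\frac{\pi^2}{D^2}.
\]
\end{remark}

\begin{thebibliography}{SWX}
\bibitem[AC]{AC} B. Andrews and J. Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE 6 (2013), 1013--1024.
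\bibitem[BQ]{BQ} D. Bakry and Z. Qian, \emph{Some new results on eigenvectors via dimension, diameter, and Ricci curvature}, Adv. Math. 155 (2000), 98--153.
\bibitem[BJ]{BJ} M. Bonnefont and A. Joulin, \emph{Intertwining relations for one-dimensional diffusions and application to functional inequalities}, Potential Anal. 41 (2014), 1005--1031.
\bibitem[CFM]{CFM} D. Cordero-Erausquin, M. Fradelizi and B. Maurey, \emph{The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems}, J. Funct. Anal. 214 (2004), 410--427.
\bibitem[De]{De} B. V. Dekster, \emph{The Jung theorem for spherical and hyperbolic spaces}, Acta Math. Hungar. 67 (1995), 315--331.
\bibitem[EL]{EL} N. Edelen and C. Li, \emph{Sharp Neumann eigenvalue estimates and $C^2$ elliptic regularity in non-obtuse polyhedral domains}, arXiv:2608.17194.
\bibitem[KLS]{KLS} R. Kannan, L. Lov\'asz and M. Simonovits, \emph{Isoperimetric problems for convex bodies and a localization lemma}, Discrete Comput. Geom. 13 (1995), 541--559.
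\bibitem[Kl]{Kl} B. Klartag, \emph{Poincar\'e inequalities and moment maps}, Ann. Fac. Sci. Toulouse Math. 22 (2013), 1--41.
\bibitem[Kr]{Kr} P. Kr\"oger, \emph{On the spectral gap for compact manifolds}, J. Differential Geom. 36 (1992), 315--330.
\bibitem[LS]{LS} R. S. Laugesen and B. A. Siudeja, \emph{Minimizing Neumann fundamental tones of triangles: an optimal Poincar\'e inequality}, J. Differential Equations 249 (2010), 118--135.
\bibitem[PW]{PW} L. E. Payne and H. F. Weinberger, \emph{An optimal Poincar\'e inequality for convex domains}, Arch. Rational Mech. Anal. 5 (1960), 286--292.
\bibitem[SWX]{SWX} S. Seto, G. Wei and Y. Xia, \emph{A sharp diameter-dependent lower bound for the first nonzero Neumann eigenvalue of geodesic triangles in space forms}, arXiv:2608.16136.
\bibitem[Sh]{Sh} N. Shimakura, \emph{\'Equations diff\'erentielles provenant de la g\'en\'etique des populations}, T\^ohoku Math. J. 29 (1977), 287--318.
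\end{thebibliography}

\end{document}
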